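\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{introrem}{Remark}
\newtheorem{introex}{Example}

\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
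\DeclareMathOperator{\Exit}{Exit}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LinCat}{\mathrm{LinCat}_k^{\omega}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\laxpush}[3]{#1\underset{#2}{\overset{\rightarrow}{\amalg}}#3}

\title{Calabi--Yau structures on constructible sheaves\\ via Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christ and Lampetti proved that the constructible sheaves on a compact oriented $d$-manifold with a conically smooth stratification form the tip of a left $d$-Calabi--Yau categorical cube. They deduced shifted Lagrangian structures on the moduli of constructible and perverse sheaves. We give a short proof of their theorem by writing the cube as a single colimit of cubes of type $A$ quiver categories. In this presentation the Calabi--Yau class is the fundamental class of the manifold, and its non-degeneracy is Poincar\'e--Lefschetz duality.
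\end{abstract}

\tableofcontents

\section{Introduction}

Many of the shifted Lagrangian morphisms of derived algebraic geometry \cite{PTVV13} have a non-commutative origin. Brav--Dyckerhoff \cite{BD19,BD21} defined relative left Calabi--Yau structures on functors and showed that they induce Lagrangian structures on the moduli of objects of To\"en--Vaqui\'e \cite{TV07}. Their topological example is the functor $\Loc(\partial X)\to\Loc(X)$ between the categories of local systems on a compact oriented manifold $X$ and on its boundary.

Christ--Lampetti \cite{CL26} extended this example to the $k$-linear stable $\infty$-category $\Cons_P(X)$ of sheaves which are constructible for a conically smooth stratification $P$. By attaching the tubular neighborhoods of the strata one after another, they build a categorical cube $\Cons_P(X)_\ast$, which we recall in Construction~\ref{con:cube}. Write $\partial\Cons_P(X)$ for the colimit of this cube with its tip removed. The purpose of this paper is to give a simpler proof of their main theorem.

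\begin{introthm}[{\cite[Theorem 1]{CL26}; Corollaries~\ref{cor:CY} and~\ref{cor:lagr}}]\label{thm:intro}
Let $X$ be a compact oriented topological $d$-manifold with boundary, equipped with a conically smooth stratification $P$ with boundary, of depth $n$.
\begin{enumerate}[(i)]
\item The $(n+1)$-cube $\Cons_P(X)_\ast$ has tip $\Cons_P(X)$, and the orientation determines a cubical left $d$-Calabi--Yau structure on it. In particular, the functor $\partial\Cons_P(X)\to\Cons_P(X)$ is relative left $d$-Calabi--Yau.
\item For every function $\mathfrak p\colon P\to\mathbb Z$, the induced morphisms of locally geometric derived stacks
\[
\mathbf{Cons}_P(X)\longrightarrow\M_{\partial\Cons_P(X)}
\qquad\text{and}\qquad
{}^{\mathfrak p}\mathbf{Perv}_P(X)\longrightarrow\M_{\partial\Cons_P(X)}
\]
are $(2-d)$-shifted Lagrangian.
\end{enumerate}
\end{introthm}

\begin{introrem}
We keep the conventions of \cite{CL26}. Sheaves are taken on the interior of $X$, the depth is the largest codimension of an interior stratum, and a $(2-d)$-shifted Lagrangian morphism has a $(3-d)$-shifted symplectic target. Part (i) holds over any field $k$. As in \cite{CL26}, part (ii) follows from (i) through \cite{BD21}, and so inherits the standing assumption of \cite{PTVV13,BD21} that $k$ has characteristic zero.
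\end{introrem}

Let us describe the proof. Cut $X$ into pieces $T_0,\dots,T_n$, where $T_j$ is a tube around the strata of codimension $j$. A point of $T_S=\bigcap_{s\in S}T_s$ determines a simplex of exit paths with vertex set $S$. These simplices form an $\infty$-category $\cT$, and $\Cons_P(X)_\ast$ is the colimit over $\cT$ of explicit cubes of type $A$ categories (Proposition~\ref{prop:formula}). A bimodule $M$ over $\Cons_P(X)$ can be evaluated on the first and last vertex of each simplex, which gives a coefficient system $\ell^*M$ on $\cT$. A computation on a single simplex then yields a commutative square
\[
\begin{tikzcd}[column sep=large]
{\HH^*(\Cons_P(X);M)[d]}\ar[r,"\cap\eta"]\ar[d,"\simeq"'] & {\tot\HH(\Cons_P(X)_\ast;M)}\ar[d,"\simeq"]\\
{C^*(\cT;\ell^*M)[d]}\ar[r,"{\cap[X]}"] & {C_*(\cT,\partial\cT;\ell^*M)}\,.
\end{tikzcd}
\]
Here $\eta$ is the Calabi--Yau class and $\partial\cT$ consists of the simplices coming from $\partial X$. The bottom map is invertible by Lefschetz duality on the spaces $T_S$. The faces of the cube are cubes of the same kind, so the same argument applies to them.

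\begin{introex}
Suppose that $X$ is closed and stratified by a hypersurface. Then $T_1$ is a tubular neighborhood, $T_0$ is its closed complement and $T_{01}$ is the link. The system $\ell^*M$ consists of local systems $N_0,N_1,N_{01}$ on these three spaces, together with maps $N_0\to N_{01}\leftarrow N_1$ over the link. The two complexes to be compared are
\begin{gather*}
\fib\big(C^*(T_0;N_0)\oplus C^*(T_1;N_1)\to C^*(T_{01};N_{01})\big)[d]\,,\\
\fib\big(C_*(T_0,T_{01};N_0)\oplus C_*(T_1,T_{01};N_1)\to C_*(T_{01};N_{01})[1]\big)\,,
\end{gather*}
and Lefschetz duality matches them term by term.
\end{introex}

The only other proof of Theorem~\ref{thm:intro} that we know is the original one. It establishes lax and non-lax gluing theorems for Calabi--Yau cubes, using the theory of categorical complexes and their totalizations from \cite{CDW23}. It then treats local systems by a triangulation argument, and finally lifts negative cyclic classes through an induction over the strata. None of these steps is needed here. Our proof of (i) uses no earlier existence or gluing theorem for Calabi--Yau structures, and the theorem on local systems is its case $n=0$. From \cite{CL26} we take the definition of the cube and the way to identify its tip, which we reprove in Lemma~\ref{lem:tip}.

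Several ideas come from earlier work. For local systems, non-degeneracy was reduced to Poincar\'e duality with coefficients by Cohen--Ganatra \cite{CG15} and in \cite[Theorem 5.7]{BD19}. Calabi--Yau classes are assembled from quiver categories with Hochschild homology in degree $0$ in \cite[Section 7]{BD19} and by Shende--Takeda \cite{ST25}. Presenting an exit path category by its strata and iterated links is the d\'ecollage of \cite{BGH18}, and for the computation of ends by simplices see \cite{Hau20}. Proposition~\ref{prop:PD} is a form of the duality for Wall's Poincar\'e ads studied by Bianchi--Hilman--Kirstein--Kremer \cite{BHKK25}; we give a direct proof. The formal fact that the boundary of a Calabi--Yau cube is Calabi--Yau, which is part of Proposition~\ref{prop:criterion}, is derived from \cite{CDW23} in \cite{CL26}; compare also \cite{BCS24}. A related Calabi--Yau structure, whose boundary is a category of microsheaves, is due to Kuo--Li \cite{KL24}.

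\subsection*{Organization of the paper}

Section~\ref{sec:cubes} expresses the cubical Calabi--Yau condition through cap products. Section~\ref{sec:main} contains the closed formula for $\Cons_P(X)_\ast$ and the proof of part (i). Part (ii) is deduced in Section~\ref{sec:moduli}.

\section{Calabi--Yau cubes and cap products}\label{sec:cubes}

In Section~\ref{subsec:MV} we fix notation and prove a Mayer--Vietoris lemma for complexes. In Section~\ref{subsec:criterion} we use it to reduce the Calabi--Yau condition to one equivalence at each vertex of a cube.

\subsection{Categorical cubes and a Mayer--Vietoris lemma}\label{subsec:MV}

Let $k$ be a field and $\Mod_k$ its derived $\infty$-category. We write $\LinCat$ for the $\infty$-category of compactly generated $k$-linear stable $\infty$-categories, with the $k$-linear functors that preserve colimits and compact objects. Colimits in $\LinCat$ are computed as limits along the right adjoints. Its compact objects are called of finite type; they are smooth \cite{TV07}.

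For a small $\infty$-category $E$ put $\D(E)=\Fun(E^{\op},\Mod_k)$, and let $h_e\in\D(E)$ be the linearized representable presheaf of $e\in E$. Left Kan extension makes $\D\colon\mathrm{Cat}_\infty\to\LinCat$ a colimit preserving functor. Its restriction to spaces is $\Loc$.

\begin{notation}\label{not:cubes}
Let $J$ be a finite set. A \emph{$J$-cube} $Q_\ast$ is a contravariant functor on the poset of subsets $Z\subset J$. The subset $Z$ stands for the vertex of $\{0\to1\}^J$ which vanishes exactly on $Z$, so the tip is $Q_\emptyset$. We abbreviate $Z\cup\{j\}$ to $Z\cup j$ and put $\partial Q_Z=\colim_{Z'\supsetneq Z}Q_{Z'}$. For a cube in $\Mod_k$ we set
\[
\tot_ZQ=\cof(\partial Q_Z\to Q_Z)\,,\qquad \tot Q=\tot_\emptyset Q\,.
\]
The \v Cech complexes $\bigoplus_{Z'\supset Z}Q_{Z'}[|Z'|-|Z|]$ and $\bigoplus_{Z'\neq\emptyset}Q_{Z'}[|Z'|-1]$ compute $\tot_ZQ$ and $\partial Q_\emptyset$. By projection, a class $\eta\in\pi_d\tot Q$ gives classes $\partial\eta\in\pi_{d-1}\partial Q_\emptyset$ and $\eta_Z\in\pi_{d-|Z|}\tot_ZQ$. In the same way, $\xi\in\pi_d\partial Q_\emptyset$ gives $\xi_Z\in\pi_{d+1-|Z|}\tot_ZQ$ for $Z\ne\emptyset$. The signs of these classes depend on an ordering of $J$ and will not matter.
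\end{notation}

Let $Z\mapsto A^Z$ be a covariant functor, and $Z\mapsto B_Z,H_Z$ contravariant functors, from the nonempty subsets of $J$ to $\Mod_k$. A natural map $H_Z\to\Hom(A^Z,B_Z)$ induces maps
\[
\colim H\to\Hom(\lim A,\colim B)\,,\qquad \tot_ZH\to\Hom(A^Z,\tot_ZB)\,,
\]
which we write as cap products.

\begin{lemma}\label{lem:MV}
Let $\xi\in\pi_d\colim H$. If $\cap\xi_Z\colon A^Z[d+1-|Z|]\to\tot_ZB$ is an equivalence for all $Z\neq\emptyset$, then so is $\cap\xi\colon(\lim A)[d]\to\colim B$.
\end{lemma}

\begin{proof}
We may assume that $H_Z=\Hom(A^Z,B_Z)$ and that $A$ and $B$ are strict diagrams of complexes. We choose $B$ cofibrant, so that the maps $\partial B_Z\to B_Z$ from the strict colimits are injective. Represent $\xi$ by a \v Cech cycle $(f_Z\colon A^Z\to B_Z)$. By the cycle condition,
\[
\sum_Zf_Z\colon\ \bigoplus_{Z\neq\emptyset}A^Z[d+1-|Z|]\longrightarrow\colim B
\]
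is a chain map from the \v Cech cochain complex, and it represents $\cap\xi$. Filter the source by the sums over $|Z|\geq p$ and the target by the colimits over $|Z|\geq p$. The map respects these finite filtrations. On the associated graded it is the direct sum of the maps $A^Z[d+1-|Z|]\to B_Z/\partial B_Z$ induced by the $f_Z$, and these are the maps $\cap\xi_Z$.
\end{proof}

\subsection{A criterion for cubical Calabi--Yau structures}\label{subsec:criterion}

A \emph{bimodule} over $\cC\in\LinCat$ is a colimit preserving $k$-linear endofunctor $M$. Its trace $\tr(M)\in\Mod_k$ is functorial in the pair $(\cC,M)$, see \cite{HSS17}. The trace of the identity is the Hochschild homology $\HH(\cC)$, whose $S^1$-fixed points are the negative cyclic homology $\HH^{S^1}(\cC)$. For $F\colon\A\to\cC$ in $\LinCat$ with right adjoint $F^R$, put
\[
\HH(\A;M)=\tr(F^RMF)\simeq\tr(MFF^R)\,,\qquad
\HH^*(\A;M)=\Hom(\id_\A,F^RMF)\simeq\Hom(FF^R,M)\,.
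\]
Suppose that $\A=\colim_i\A_i$, with structure functors $G_i$. Then $\Hom(x,y)\simeq\lim_i\Hom(G_i^Rx,G_i^Ry)$, which says that $\colim_iG_iG_i^R\simeq\id_\A$. Consequently
\begin{equation}\label{eq:descent}
\HH(\A;M)\simeq\colim_i\HH(\A_i;M)\,,\qquad\HH^*(\A;M)\simeq\lim_i\HH^*(\A_i;M)\,.
\end{equation}
A transformation $\id_\A\to F^RMF$ induces a map of traces. This defines the cap product
\[
\HH(\A)\longrightarrow\Hom\big(\HH^*(\A;M),\HH(\A;M)\big)\,,
\]
which is natural in $\A\to\cC$. Negative cyclic classes act through their images in $\HH$.

\begin{definition}[\cite{BD19,Chr23,CDW23}]\label{def:CY}
Let $F\colon\A\to\cC$ be a morphism between smooth objects of $\LinCat$. Write $\id^!$ for the inverse dualizing bimodule. Through $\HH\simeq\Hom(\id^!,\id)$, a class $\eta\in\pi_d\cof(\HH^{S^1}(\A)\to\HH^{S^1}(\cC))$ induces a map of cofiber sequences
\[
\begin{tikzcd}
\id_\cC^!\ar[r]\ar[d] & F\,\id_\A^!F^R\ar[r]\ar[d] & \cof\ar[d]\\
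\fib\ar[r] & {FF^R[1-d]}\ar[r] & {\id_\cC[1-d]}\,.
\end{tikzcd}
\]
The class is a \emph{relative left $d$-Calabi--Yau structure} if the vertical maps are equivalences. For $\A=0$ it is called a left $d$-Calabi--Yau structure on $\cC$.

A \emph{cubical left $d$-Calabi--Yau structure} on a $J$-cube $\cC_\ast$ of finite type categories is a class $\eta\in\pi_d\tot\HH^{S^1}(\cC_\ast)$ such that, for every $Z\subset J$, the class $\eta_Z$ induces a relative left $(d-|Z|)$-Calabi--Yau structure on $\partial\cC_Z\to\cC_Z$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $\cC_\ast$ be a $J$-cube of finite type categories and $\eta\in\pi_d\tot\HH^{S^1}(\cC_\ast)$. Suppose that for every $Z\subset J$ and every bimodule $M$ over $\cC_Z$ the map
\begin{equation}\label{eq:criterion}
\cap\eta_Z\colon\HH^*(\cC_Z;M)[d-|Z|]\longrightarrow\tot_Z\HH(\cC_\ast;M)
\end{equation}
is an equivalence. Then $\eta$ is a cubical left $d$-Calabi--Yau structure, and $\partial\eta$ induces a left $(d-1)$-Calabi--Yau structure on $\partial\cC_\emptyset$.
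\end{proposition}

\begin{proof}
The bimodule $\id^!$ is characterized by $\tr(M\,\id^!)\simeq\Hom(\id,M)$. Under this equivalence the map $\id^!\to\id$ of a Hochschild class becomes the cap product with that class. So the jointly conservative functors $\tr(M\circ-)$ carry the left and middle vertical maps of Definition~\ref{def:CY}, up to shift, to
\[
\cap\eta\colon\HH^*(\cC;M)[d]\to\cof\big(\HH(\A;M)\to\HH(\cC;M)\big)\,,\qquad
\cap\partial\eta\colon\HH^*(\A;M)[d-1]\to\HH(\A;M)\,.
\]
Take $\A=\partial\cC_\emptyset$ and $\cC=\cC_\emptyset$. By \eqref{eq:descent}, the first map is \eqref{eq:criterion} for $Z=\emptyset$. The second is an equivalence for every bimodule $M$ over $\A$, by \eqref{eq:descent} and Lemma~\ref{lem:MV} applied to
\[
H_Z=\HH(\cC_Z)\,,\qquad A^Z=\HH^*(\cC_Z;M)\,,\qquad B_Z=\HH(\cC_Z;M)\,.
\]
Hence $\partial\eta$ is a Calabi--Yau structure on $\A$. Two of the three vertical maps are equivalences, and thus so is the third. The same argument applies to the face with tip $\cC_Z$, for any $Z$.
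\end{proof}

\section{The Calabi--Yau structure on constructible sheaves}\label{sec:main}

We recall the cube $\Cons_P(X)_\ast$ in Section~\ref{subsec:recall} and give a closed formula for it in Section~\ref{subsec:formula}. The topological input is proved in Section~\ref{subsec:PD}. In Section~\ref{subsec:CY} we compute the Hochschild complexes and conclude, and Section~\ref{subsec:example} spells out an example. Throughout, $(X,P)$ is as in Theorem~\ref{thm:intro}. For $S\subset\mathbb N$ we write $S_{\leq j}=\{s\in S\mid s\leq j\}$, and similarly $S_{<j}$ and $S_{>j}$.

\subsection{The categorical cube of a stratified manifold}\label{subsec:recall}

We label each interior stratum of $X$ by its codimension, and each boundary stratum by the label of its collar. Exit path categories are formed with respect to these labels. Distinct interior strata of equal dimension are not adjacent, so the exodromy equivalence \cite{HA,PT22} reads $\Cons_P(X)\simeq\Fun(\Exit(X),\Mod_k)$.

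\begin{recollection}[{\cite[Lemmas 7.3.5 and 8.2.1, Proposition 8.2.3, Example 8.3.5]{AFT17}}]\label{rec:unzip}
Unzipping the strata, beginning with the deepest one, gives compact stratified spaces with corners $U_0\subset\dots\subset U_n=X$. Here $U_{j-1}$ is a copy of $\mathrm{Unzip}^{[j,n]}(X)$, and
\[
U_j=U_{j-1}\cup T_j\,,
\]
where $T_j$ is a closed tubular neighborhood of the codimension $j$ stratum of $U_j$. It is the mapping cylinder of a stratified fiber bundle from the link $U_{j-1}\cap T_j$ to that stratum. Put $T_0=U_0$ and $T_{n+1}=\partial X$. The faces of $U_j$ are the $U_j\cap T_i$ with $i>j$. They have compatible collars, and the above decomposition of $U_j$ restricts to every intersection of faces.
\end{recollection}

For $S\subset\{0,\dots,n+1\}$ put $T_S=\bigcap_{s\in S}T_s$, with $T_\emptyset=X$. If $S_{\leq n}\neq\emptyset$, then $T_S$ is a corner of codimension $|S|-1$ of $T_{\min S}$. The collars therefore show:
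\begin{equation}\label{eq:collar}
\begin{gathered}
\partial T_S=\textstyle\bigcup_{j\notin S}T_{S\cup j}\ \text{ is collared in }T_S\,,\\
(T_S\setminus\partial T_S)\times\mathbb R^{|S|-1}\ \text{ is homeomorphic to an open subset of }X\setminus\partial X\,.
\end{gathered}
\end{equation}
In particular these $T_S$ and their unions are compact Euclidean neighborhood retracts. Hence they are finitely dominated and the inclusions between them are cofibrations, so the unions are homotopy colimits.

The \emph{directed pushout} $\laxpush{\B}{\A}{\cC}$ of a span $\B\xleftarrow{f}\A\xrightarrow{g}\cC$ in $\LinCat$ is the universal category with functors $b$ from $\B$ and $c$ from $\cC$ and a transformation $\theta\colon cg\to bf$. It is obtained by attaching $\cC$ and $\B$ to the two ends of $\A\otimes\D(\Delta^1)$, so it commutes with colimits of spans. It receives the functor $\fib(\theta)$ from $\A$. Its canonical functor to the ordinary pushout inverts $\theta$, and thus annihilates $\fib(\theta)$.

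\begin{construction}[{\cite[Section 3.3]{CL26}}]\label{con:cube}
For $0\leq j\leq n$ and $Z\subset\{1,\dots,n+1\}$ with $Z_{\leq j}=\emptyset$, put
\[
\cL^j_Z=\Loc(U_j\cap T_Z)\,,\qquad\B^j_Z=\Loc(T_{Z\cup j})\,.
\]
For all other $Z$ let both be zero. One defines cubes $\cC^j_\ast$ with augmentations $\cC^j_\ast\to\cL^j_\ast$ recursively, starting from $\cC^0_\ast=\cL^0_\ast$. For $j\geq1$ and $j\notin Z$, the edge of $\cC^j_\ast$ in direction $j$ is
\[
\cC^j_{Z\cup j}=\cC^{j-1}_{Z\cup j}\ \xrightarrow{\ \fib(\theta)\ }\ \laxpush{\B^j_Z}{\cC^{j-1}_{Z\cup j}}{\cC^{j-1}_Z}=\cC^j_Z\,,
\]
where the left leg of the span is $\cC^{j-1}_{Z\cup j}\to\cL^{j-1}_{Z\cup j}\to\B^j_Z$. The new augmentation is the induced functor to the ordinary pushout $\B^j_Z\amalg_{\cL^{j-1}_{Z\cup j}}\cL^{j-1}_Z\simeq\cL^j_Z$. Finally, $\Cons_P(X)_\ast=\cC^n_\ast$.
\end{construction}

\begin{remark}
The cube $\cC^j_\ast$ is denoted $\Cons(\mathrm{Unzip}^{[j+1,n]}(X))_\ast$ in \cite{CL26}. We have directed $\theta$ so as to match exodromy. Nothing depends on this: the reverse direction yields the image of our cube under the involution $\cC\mapsto\mathrm{Ind}((\cC^\omega)^{\op})$, which preserves Calabi--Yau structures. Using $\cof(\theta)$ in place of $\fib(\theta)$ gives an equivalent cube.
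\end{remark}

\begin{lemma}\label{lem:tip}
The tip of $\Cons_P(X)_\ast$ is $\Cons_P(X)$.
\end{lemma}

\begin{proof}
We use two standard facts: $\Exit$ sends open covers to colimits, and the exit path category of a cone is obtained from that of its link by adding an initial object \cite[Theorem A.7.1]{HA}, \cite[Section 3.3]{AFR19}. Let $C$ be the mapping cylinder of a stratified fiber bundle $L\to Y$ over a single stratum. The map $L\times[0,1]\to C$ induces a functor
\[
Y\amalg_{\Exit(L)\times\{0\}}\big(\Exit(L)\times\Delta^1\big)\longrightarrow\Exit(C)\,.
\]
This is an equivalence: by the first fact we may assume that $Y$ is contractible and the bundle is trivial, and that case is the second fact. Using the first fact and the collar of the link, we conclude that $\Exit(U_j\cap T_Z)$ arises by attaching the space $T_{Z\cup j}$ and the category $\Exit(U_{j-1}\cap T_Z)$ to the two ends of $\Exit(U_{j-1}\cap T_{Z\cup j})\times\Delta^1$. This holds naturally for all $Z$ with $Z_{\leq j}=\emptyset$. Applying $\D((-)^{\op})$ gives the recursion of Construction~\ref{con:cube}, the augmentation being induced by inverting all exit paths. Hence $\cC^j_Z\simeq\Fun(\Exit(U_j\cap T_Z),\Mod_k)$ for these $Z$. Take $j=n$ and $Z=\emptyset$.
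\end{proof}

\subsection{A closed formula for the cube}\label{subsec:formula}

The cube depends only on the diagram $S\mapsto T_S$. To treat its faces on the same footing, we allow several boundary labels.

\begin{definition}
Let $J\subset\mathbb N$ be a finite set containing $0$ and let $n\geq0$. Put $S^\circ=S_{\leq n}$, and let $\Sigma$ be the poset of subsets $S\subset J$ with $S^\circ\neq\emptyset$. A \emph{labelled space} of type $(J,n)$ is a contravariant functor $S\mapsto T_S$ from $\Sigma$ to finitely dominated spaces. We write $\cT\to\Sigma$ for the associated right fibration.
\end{definition}

An object of $\cT$ is a pair $\sigma=(S,x)$ with $x\in T_S$, and the slice $\cT_{/\sigma}\simeq\Sigma_{/S}$ consists of its faces $\sigma|_{S'}$. The part of $\cT$ over an upward closed subset $R\subset\Sigma$ has the homotopy type of $\colim_{S\in R}T_S$. The manifold $X$ gives a labelled space of type $(\{0,\dots,n+1\},n)$, for which this colimit is $\bigcup_{S\in R}T_S$.

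All local models will be full subcategories of the single category $\D(\mathbb N)$, so that there is no coherence to check. Let $\epsilon\colon\D(\mathbb N)\to\Mod_k$ be the colimit functor; it sends every $h_s$ to $k$. For finite $S\subset\mathbb N$ we identify $\D(S)$ with the subcategory generated by the $h_s$ with $s\in S$, and we put
\[
\K(S)=\D(S)\cap\ker\epsilon\,.
\]
For $G\in\D(\{0,\dots,j-1\})$, the maps $h_s\to h_j$ induce a natural map $\theta_j\colon G\to\epsilon(G)\otimes h_j$. Its fiber $\phi_j=\fib(\theta_j)$ restricts, for every $S\subset\{0,\dots,j-1\}$, to an equivalence
\begin{equation}\label{eq:phi}
\phi_j\colon\D(S)\xrightarrow{\ \simeq\ }\K(S\cup j)\qquad\text{which is the identity on }\K(S)\,.
\end{equation}
Its inverse is $G\mapsto\cof(G(j)\otimes h_j\to G)$.

\begin{definition}\label{def:V}
For $S\subset J$ and $Z\subset J_{>0}$, put
\[
\V_{S,Z}=\V^n_{S,Z}=
\begin{cases}
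0&\text{if }Z\not\subset S\,,\\
\D(S_{\leq n})&\text{if }Z\subset S_{>n}\,,\\
\K(S_{\leq\min Z})&\text{otherwise}\,.
\end{cases}
\]
These subcategories grow with $S$ and shrink with $Z$, and the inclusions preserve compact objects. To a labelled space $T$ we attach the $J_{>0}$-cube
\[
\cC(T)_\ast=\colim_{(S,x)\in\cT}\V_{S,\ast}\,.
\]
\end{definition}

By \eqref{eq:phi}, every nonzero $\V_{S,Z}$ is the derived category of a linear quiver, and hence of finite type. The presheaf $T$ is compact \cite[Proposition 5.3.4.13]{HTT}, so it is a retract of a finite colimit of representables. It follows that every $\cC(T)_Z$ is of finite type.

\begin{proposition}\label{prop:formula}
For the labelled space $T$ of $X$, there is an equivalence $\Cons_P(X)_\ast\simeq\cC(T)_\ast$.
\end{proposition}

\begin{proof}
Every space in Construction~\ref{con:cube} has the form $\bigcup_{S\in R}T_S$ for an upward closed $R\subset\Sigma$. For $T_{Z\cup j}$ take $R=\{S\supset Z\cup j\}$, and for $U_j\cap T_Z$ take $R=\{S\supset Z,\ S_{\leq j}\neq\emptyset\}$. Naturally in $R$, the category of local systems on this union is the colimit over $\cT$ of the diagram which is $\Mod_k$ over $R$ and $0$ elsewhere. The recursion commutes with colimits. It therefore suffices to run it on these diagrams, and to show that stage $j$ produces the diagram $(S,Z)\mapsto\V^j_{S,Z}$ with augmentation $\epsilon$.

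This is clear for $j=0$. For $j\geq1$ and $j\notin Z$, we have to compute the directed pushout of
\[
\B^j_{S,Z}\xleftarrow{\ \epsilon\ }\V^{j-1}_{S,Z\cup j}\hookrightarrow\V^{j-1}_{S,Z}\,,
\]
where $\B^j_{S,Z}$ is $\Mod_k$ if $Z\cup j\subset S$ and $Z_{<j}=\emptyset$, and zero otherwise. The functor $-\otimes h_j$, the inclusion $\V^{j-1}_{S,Z}\subset\V^j_{S,Z}$ and the transformation $\theta_j$ define a functor from this directed pushout to $\V^j_{S,Z}$. It is natural in $(S,Z)$, since it is obtained by restricting fixed data to full subcategories. We check that it is an equivalence.
\begin{itemize}
\item If $Z\cup j\not\subset S$, the first two terms of the span vanish and $\V^{j-1}_{S,Z}=\V^j_{S,Z}$.
\item If $Z\cup j\subset S$ and $Z_{<j}\neq\emptyset$, the first term vanishes. A transformation to the zero functor is no datum, so the directed pushout is $\V^{j-1}_{S,Z}=\V^j_{S,Z}$.
\item Otherwise the span is $\Mod_k\leftarrow\D(S_{<j})=\D(S_{<j})$. Its directed pushout is $\D(S_{\leq j})=\V^j_{S,Z}$, because collapsing one end of $S_{<j}\times\Delta^1$ gives the cone $S_{\leq j}$.
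\end{itemize}
The new edge in direction $j$ is $\phi_j$. By \eqref{eq:phi}, it identifies $\V^{j-1}_{S,Z\cup j}$ with the full subcategory $\V^j_{S,Z\cup j}\subset\V^j_{S,Z}$. The new augmentation is again $\epsilon$, because $\epsilon(\theta_j)$ is the identity.
\end{proof}

\subsection{Poincar\'e duality for labelled spaces}\label{subsec:PD}

Let $T$ be a labelled space and $N\colon\cT\to\Mod_k$ a functor. For upward closed $R\subset\Sigma$, let $N_R$ be the restriction of $N$ to the part of $\cT$ over $R$, extended by zero. This is a left Kan extension, so $\colim_\cT N_R$ is the colimit of $N$ over that part. For upward closed $R'\subset R$ put $N_{R\setminus R'}=\cof(N_{R'}\to N_R)$. We use the two special cases
\[
N^\circ=N_{\{S\,\mid\,S=S^\circ\}}\qquad\text{and}\qquad\delta_S=k_{\{S\}}\,,
\]
where $k$ is the constant functor. Then $\colim_\cT\delta_S=C_*(T_S,\partial T_S)$, where $\partial T_S=\colim_{S'\supsetneq S}T_{S'}$. For the labelled space of $X$ we have $\colim_\cT k^\circ=C_*(X,\partial X)$. The complexes $\lim_\cT N$ and $\colim_\cT N^\circ$ were denoted $C^*(\cT;N)$ and $C_*(\cT,\partial\cT;N)$ in the introduction.

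Let $\xi\in\pi_d\colim_\cT k^\circ$. For $s\in J_{\leq n}$, the projection $k^\circ\to\delta_{\{s\}}$ sends $\xi$ to a class $\xi_s\in H_d(T_s,\partial T_s)$. For $j\notin S$, the extension
\begin{equation}\label{eq:ext}
0\longrightarrow\delta_{S\cup j}\longrightarrow k_{\{S,\,S\cup j\}}\longrightarrow\delta_S\longrightarrow0
\end{equation}
induces the usual boundary map $H_i(T_S,\partial T_S)\to H_{i-1}(T_{S\cup j},\partial T_{S\cup j})$.

\begin{definition}
A class $c\in H_e(T_S,\partial T_S)$ \emph{satisfies Lefschetz duality} if
\[
\cap c\colon C^*(T_S;L)[e]\longrightarrow C_*(T_S,\partial T_S;L)
\]
is an equivalence for all $L\in\Loc(T_S)$. We call $\xi$ a \emph{fundamental class} if all $\xi_s$ and all their iterated boundaries satisfy Lefschetz duality.
\end{definition}

\begin{lemma}\label{lem:orientation}
The orientation class $[X]\in H_d(X,\partial X;k)$ is a fundamental class.
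\end{lemma}

\begin{proof}
The class $[X]_s$ generates the local homology at every point of $T_s\setminus\partial T_s$. By the collars in \eqref{eq:collar}, every iterated boundary $c\in H_e(T_S,\partial T_S)$ has the same property. Put $m=|S|-1$. Then $c\times[D^m]$ is a $k$-orientation of the $d$-manifold $(T_S\setminus\partial T_S)\times\mathbb R^m$. This manifold is the complement of the collared boundary of $T_S\times D^m$. Its cohomology with coefficients in $L$ is therefore $C^*(T_S;L)$, and its locally finite homology is $C_*(T_S,\partial T_S;L)[m]$. Classical Poincar\'e duality shows that $\cap c$ is an equivalence when $L$ is a local system of vector spaces. Both sides are exact functors of $L$ of bounded amplitude, so the general case follows by truncation.
\end{proof}

A section $k\to N$ induces a map $\colim k^\circ\to\colim N^\circ$. Evaluation at $\xi$ defines the cap product in the next statement.

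\begin{proposition}\label{prop:PD}
Let $\xi$ be a fundamental class of degree $d$. Then $\cap\xi\colon(\lim_\cT N)[d]\to\colim_\cT N^\circ$ is an equivalence for every $N\colon\cT\to\Mod_k$.
\end{proposition}

\begin{proof}
For $\emptyset\neq S\subset J_{\leq n}$, let $\cT^S$ be the part of $\cT$ over $R(S)=\{S'\mid S'\supset S\}$. Put
\[
H_S=\colim_{\cT^S}k^\circ\,,\qquad A^S=\lim_{\cT^S}N=\Hom(k_{R(S)},N)\,,\qquad B_S=\colim_{\cT^S}N^\circ\,.
\]
We have $\colim_Sk_{R(S)}\simeq k$, since at $S'$ the left side is the homology of the simplex with vertex set $(S')^\circ$. Hence $\colim H$, $\lim A$ and $\colim B$ are the corresponding colimits and limit over all of $\cT$. Similarly $\tot_SH=\colim_\cT\delta_S$ and $\tot_SB=\colim_\cT N_{\{S\}}$. The class $\xi_S$ of Notation~\ref{not:cubes} is, up to sign, an iterated boundary of $\xi_s$ for $s\in S$. By Lemma~\ref{lem:MV}, it suffices to show that
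\[
\cap\xi_S\colon\big(\lim_{\cT^S}N\big)[d+1-|S|]\longrightarrow\colim_{\cT^S}N_{\{S\}}
\]
is an equivalence. This map is natural in $N|_{\cT^S}$. The inclusion of the fiber $T_S\subset\cT^S$ has the right adjoint $r\colon\sigma\mapsto\sigma|_S$, so $\lim_{\cT^S}N\simeq\lim_{T_S}N$. Thus both sides invert the counit $N\circ r\to N$, and we may assume that $N$ is pulled back from a local system on $T_S$. The map is then the Lefschetz duality map of $\xi_S$.
\end{proof}

\subsection{The Calabi--Yau class and its non-degeneracy}\label{subsec:CY}

We regard a bimodule $M$ over $\D(E)$ as the functor $M(a,b)=\Hom(h_a,Mh_b)$ on $E^{\op}\times E$. The identity bimodule is the left Kan extension of $k$ along the twisted arrow fibration $\Tw(E)\to E^{\op}\times E$. Therefore $\HH^*(\D(E);M)\simeq\lim_{\Tw(E)}M$.

We first compute on a single simplex. Consider pairs $(S,M)$, where $S\in\Sigma$ and $M$ is a bimodule over $\D(S^\circ)$. A morphism of pairs is an inclusion $S\subset S'$ together with a map from $M$ to the restriction of $M'$. The formula
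\[
N(S,M)=M(\min S^\circ,\max S^\circ)\simeq\colim_{(S^\circ)^{\op}\times S^\circ}M
\]
defines a functor on pairs. As above, $N^\circ$ denotes its quotient supported on the pairs with $S=S^\circ$.

\begin{lemma}\label{lem:local}
There is an equivalence $\tot\HH(\V_{S,\ast};M)\simeq N^\circ(S,M)$, natural in the pair $(S,M)$.
\end{lemma}

\begin{proof}
The functor $\epsilon$ maps $\V_{S,\ast}$ to the cube which is $\Mod_k$ at the vertices $Z\subset S_{>n}$ and zero elsewhere. The pushforward $\epsilon M\epsilon^R$ of $M$ is its colimit $N(S,M)$. We obtain a natural map from $\HH(\V_{S,\ast};M)$ to the cube which is $N(S,M)$ at these vertices and zero elsewhere. The total cofiber of the latter is $N^\circ(S,M)$. It remains to check, for a fixed pair, that the map of total cofibers is an equivalence.

If $S$ contains some $j>n$, then all edges in direction $j$ are identities in both cubes, and both total cofibers vanish. If $S=\{0\}$, the two cubes agree. Otherwise let $j=\max S$, so that $1\leq j\leq n$. By Definition~\ref{def:V}, all edges of $\V_{S,\ast}$ in direction $j$ are identities, except for the edge $i\colon\K(S)\hookrightarrow\D(S)$ ending at the tip. The claim now follows by applying $\tr(M\circ-)$ to the cofiber sequence $ii^R\to\id\to\epsilon^R\epsilon$ of the localization $\epsilon\colon\D(S)\to\Mod_k$.
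\end{proof}

\begin{construction}\label{con:class}
Put $W_{S,Z}=\HH(\V_{S,Z})$. The Hochschild homology of a linear quiver is concentrated in degree $0$, with one basis element $e_s=[h_s]$ for each vertex. Hence $\tau_{\geq0}\HH^{S^1}(\V_{S,Z})\simeq W_{S,Z}$, which gives a natural lift $W_{S,Z}\to\HH^{S^1}(\V_{S,Z})$. The functors in $\V_{S,\ast}$ are fully faithful, so Lemma~\ref{lem:local} for the identity bimodules gives $\tot W_{S,\ast}\simeq k^\circ(S)$. For $S=S^\circ$ this sends every $e_s$ to $1$. We define $\eta(\xi)$ as the image of $\xi$ under
\[
\colim_\cT k^\circ\ \simeq\ \tot\colim_\cT W\ \longrightarrow\ \tot\HH^{S^1}(\cC(T)_\ast)\,.
\]
\end{construction}

\begin{proposition}\label{prop:tip}
Let $\xi$ be a fundamental class of degree $d$. For every bimodule $M$ over $\cC(T)_\emptyset$, the map
\[
\cap\eta(\xi)\colon\HH^*(\cC(T)_\emptyset;M)[d]\longrightarrow\tot\HH(\cC(T)_\ast;M)
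\]
is an equivalence.
\end{proposition}

\begin{proof}
We have $\cC(T)_\emptyset=\D(E)$ with $E=\colim_{\sigma\in\cT}S^\circ$. The category $\Tw(S^\circ)$ is the poset of intervals in $S^\circ$. For $\sigma=(S,x)$ consider the map of posets
\[
\ell_\sigma\colon\cT_{/\sigma}\simeq\Sigma_{/S}\longrightarrow\Tw(S^\circ)\,,\qquad S'\longmapsto[\min(S')^\circ,\max(S')^\circ]\,.
\]
It has the right adjoint $[a,b]\mapsto(S\cap[a,b])\cup S_{>n}$, so restriction along $\ell_\sigma$ does not change limits. The $\ell_\sigma$ are natural in $\sigma$. Since $\cT\simeq\colim_\sigma\cT_{/\sigma}$, they assemble to a functor $\ell\colon\cT\to\Tw(E)$, which sends a simplex to its long edge. Note that $(\ell^*M)(\sigma)=N(S,M|_{S^\circ})$. By \eqref{eq:descent}, restriction along $\ell$ is an equivalence
\begin{equation}\label{eq:cohomology}
\HH^*(\D(E);M)\ \simeq\ \lim_\sigma\lim_{\Tw(S^\circ)}M\ \simeq\ \lim_\sigma\lim_{\cT_{/\sigma}}\ell^*M\ \simeq\ \lim_\cT\ell^*M\,.
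\end{equation}
By \eqref{eq:descent} and Lemma~\ref{lem:local}, we also have, naturally in $M$,
\begin{equation}\label{eq:homology}
\tot\HH(\cC(T)_\ast;M)\ \simeq\ \colim_\sigma\tot\HH(\V_{S,\ast};M)\ \simeq\ \colim_\cT(\ell^*M)^\circ\,.
\end{equation}

We now compare the cap products. The units $\id_{\D(S^\circ)}\to\id_{\D(E)}|_{S^\circ}$ induce a section $u\colon k\to\ell^*\id$, whose value at $\sigma$ is the arrow $\ell(\sigma)$. The equivalence \eqref{eq:cohomology} sends $\varphi\colon\id\to M$ to $\ell^*\varphi\circ u$. By definition, $\varphi\cap\eta(\xi)$ is the image of $\xi$ under the colimit over $\cT$ of the maps
\[
\tot\HH(\V_{S,\ast})\xrightarrow{\ \text{unit}\ }\tot\HH(\V_{S,\ast};\id_{\D(E)})\xrightarrow{\ \varphi\ }\tot\HH(\V_{S,\ast};M)\,.
\]
By the naturality in Lemma~\ref{lem:local}, this composite is $(\ell^*\varphi\circ u)^\circ\colon k^\circ\to(\ell^*M)^\circ$. Hence \eqref{eq:homology} sends $\varphi\cap\eta(\xi)$ to $(\ell^*\varphi\circ u)\cap\xi$. The same holds for all shifts of $M$. So on homotopy groups, $\cap\eta(\xi)$ is the isomorphism $\cap\xi$ of Proposition~\ref{prop:PD}.
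\end{proof}

It remains to see that the faces of $\cC(T)_\ast$ are of the same form. For $j\in J_{>0}$, let $T'$ be the labelled space of type $(J\setminus j,n')$ given by
\[
n'=\min(n,j-1)\,,\qquad T'_S=T_{S\cup j}\,.
\]
In the case of $X$, it describes the link of the codimension $j$ stratum if $j\leq n$, and $\partial X$ if $j=n+1$.

\begin{lemma}\label{lem:faces}
The face $Z\mapsto\cC(T)_{Z\cup j}$ is equivalent to $\cC(T')_\ast$. If $\xi$ is a fundamental class of degree $d$, this equivalence identifies $\eta(\xi)_{\{j\}}$ with $\eta(\xi')$ for a fundamental class $\xi'$ of $T'$ of degree $d-1$.
\end{lemma}

\begin{proof}
The map $S\mapsto S\cup j$ identifies the poset $\Sigma'$ of $T'$ with an upward closed subset of $\Sigma$. Outside this subset, $\V^n_{-,Z\cup j}$ vanishes. On it, we have $\V^{n'}_{S,Z}\simeq\V^n_{S\cup j,Z\cup j}$: this is an equality if $j>n$, and is given by \eqref{eq:phi} if $j\leq n$. Taking colimits proves the first claim. Construction~\ref{con:class} is induced by a map of cubes. Hence $\eta(\xi)_{\{j\}}=\eta(\xi')$, where $\xi'$ is the image of $\xi$ under the connecting map $\tot W\to(\tot_{\{j\}}W)[1]$.

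Let $s\in J_{\leq n'}$. We claim that $\xi'_s\in H_{d-1}(T_{\{s,j\}},\partial T_{\{s,j\}})$ is, up to sign, the boundary of $\xi_s$. The projections defining $\xi_s$ and $\xi'_s$ factor through the quotients supported on the downward closed set $\{S\subset\{s,j\}\}$. There $W_{S,Z}=0$ unless $Z\subset\{j\}$, so the connecting map is that of the short exact sequence
\[
0\longrightarrow W_{S,\{j\}}\longrightarrow W_{S,\emptyset}\longrightarrow k^\circ(S)\longrightarrow0\,.
\]
The left term is $\delta_{\{s,j\}}$. Its generator maps to $[\phi_jh_s]=e_s-e_j$ if $j\leq n$, and to $e_s$ if $j>n$. Taking the coefficient of $e_s$ therefore maps this sequence to the extension \eqref{eq:ext} for $S=\{s\}$, and on the outer terms it gives the projections defining $\xi'_s$ and $\xi_s$. This proves the claim. Thus $\xi'_s$ and its iterated boundaries are, up to sign, iterated boundaries of $\xi_s$, and so satisfy Lefschetz duality.
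\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be a labelled space with a fundamental class $\xi$ of degree $d$. Then $\eta(\xi)$ is a cubical left $d$-Calabi--Yau structure on $\cC(T)_\ast$, and its boundary is a left $(d-1)$-Calabi--Yau structure on $\partial\cC(T)_\emptyset$.
\end{theorem}

\begin{proof}
Let $Z\subset J_{>0}$. Applying Lemma~\ref{lem:faces} once for each element of $Z$, we see that the face with tip $\cC(T)_Z$, with the class $\eta(\xi)_Z$, comes from a labelled space with a fundamental class of degree $d-|Z|$. So \eqref{eq:criterion} is an equivalence by Proposition~\ref{prop:tip}, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{corollary}\label{cor:CY}
Part (i) of Theorem~\ref{thm:intro} holds, with the Calabi--Yau structure $\eta([X])$.
\end{corollary}

\begin{proof}
The tip is identified in Lemma~\ref{lem:tip}. By Proposition~\ref{prop:formula} and Lemma~\ref{lem:orientation}, the rest is a special case of Theorem~\ref{thm:main}.
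\end{proof}

\subsection{A worked example}\label{subsec:example}

Consider the example treated in \cite[Section 3.6]{CL26}: a disc stratified by its coordinate axes and their intersection. The piece $T_0$ consists of four sectors, $T_1$ of four strips and $T_2$ of a central disc. The double intersections $T_{01}$, $T_{02}$, $T_{12}$ consist of $8$, $4$ and $4$ arcs, and $T_{012}$ consists of $8$ points. The category $E$ is the poset of the nine connected strata. The normalized Hochschild cochain complex of a bimodule $M$ is
\[
\bigoplus_{a}M(a,a)\longrightarrow\bigoplus_{a<b}M(a,b)\longrightarrow\bigoplus_{a<b<c}M(a,c)\,,
\]
with $9$, $16$ and $8$ summands. These summands are also indexed by the cells of dimension $2$, $1$ and $0$ into which the $T_S$ divide $(X,\partial X)$. Read in this way, the complex computes the relative homology \eqref{eq:homology}. The Calabi--Yau equivalence identifies the two readings, as in Poincar\'e's proof of duality by dual cells.

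\section{Lagrangian structures on the moduli of constructible and perverse sheaves}\label{sec:moduli}

In this section we pass to moduli stacks. This step is the same as in \cite{CL26} and rests on the following results.

\begin{recollection}\label{rec:moduli}~
\begin{enumerate}[(1)]
\item If $\cC\in\LinCat$ is of finite type, its moduli of objects $\M_\cC$ is a locally geometric derived stack, locally of finite presentation \cite{TV07,AG14}.
\item Let $\A\to\cC$ be a morphism between smooth objects of $\LinCat$. Suppose it carries a relative left $d$-Calabi--Yau structure whose boundary is a left $(d-1)$-Calabi--Yau structure on $\A$. Then $\M_\A$ inherits a $(3-d)$-shifted symplectic structure, and $\M_\cC\to\M_\A$ inherits a Lagrangian structure \cite[Theorem 5.5]{BD21}.
\item Let $(Y,P)$ be conically stratified by a finite poset, with locally weakly contractible strata. Suppose that the exit path categories of $Y$ and of the links in its conical charts are compact in $\mathrm{Cat}_\infty$. Then $\mathbf{Cons}_P(Y)\simeq\M_{\Cons_P(Y)}$, and ${}^{\mathfrak p}\mathbf{Perv}_P(Y)\subset\mathbf{Cons}_P(Y)$ is an open substack for every $\mathfrak p\colon P\to\mathbb Z$ \cite{HPT26}. The interior of a compact conically smooth stratified space with boundary satisfies these hypotheses \cite{Vol24,Vol25}.
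\end{enumerate}
\end{recollection}

\begin{corollary}\label{cor:lagr}
Part (ii) of Theorem~\ref{thm:intro} holds.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:formula}, the vertices of $\Cons_P(X)_\ast$ are of finite type, and hence so is the finite colimit $\partial\Cons_P(X)$. The stacks in the statement are thus locally geometric by (1) and (3). Theorem~\ref{thm:main} verifies the hypotheses of (2) for $\partial\Cons_P(X)\to\Cons_P(X)$. This gives the Lagrangian structure on
\[
\mathbf{Cons}_P(X)\simeq\M_{\Cons_P(X)}\longrightarrow\M_{\partial\Cons_P(X)}\,.
\]
It restricts to a Lagrangian structure on the open substack ${}^{\mathfrak p}\mathbf{Perv}_P(X)$.
\end{proof}

\end{document}
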